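\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Minimax rates for sparse signal detection in Gaussian fields on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax separation rate for detecting an $s$-sparse signal in Gaussian noise whenever the precision matrix $\Sigma^{-1}$ is diagonally dominant. The underlying graph, its weights and the condition number are arbitrary. Up to logarithmic factors and a factor $1+\delta$ in the sparsity, the squared rate is the Euclidean norm of the $s^2$ largest entries of one explicit resolvent $(\Sigma^{-1}+\lambda I)^{-1}$. A polynomial time test attains it. The $s$ largest diagonal entries of a resolvent likewise give the rate of sparse estimation. For stationary noise the detection rate depends only on the eigenvalues of $\Sigma$, and we obtain it up to constants, at every sparsity level, for autoregressive noise, long memory noise and lattice fields.
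\end{abstract}

\section{Introduction}

Correlation can make a sparse signal easier or harder to detect. Kotekal and Gao \cite{KG} made this precise for equicorrelated observations and for independent equicorrelated groups. The two answers look quite different. They asked for the rate under a general covariance and, regarding that as possibly too ambitious, proposed to work through autoregressive, kernel and low rank structures one at a time. This paper gives one explicit formula for a large class of covariances, which contains both of their models and many standard models for temporal, spatial and hierarchical dependence.

We observe $X\sim N(\theta,\Sigma)$ in $\R^p$, with $\Sigma$ known and positive definite, and test
\[
H_0:\theta=0\qquad\text{against}\qquad H_1:\theta\in\Theta(s,\varepsilon):=\{\theta:\|\theta\|_0\le s,\ \|\theta\|\ge\varepsilon\}.
\]

\begin{definition}
Fix any $\eta\in(0,1)$. The minimax separation rate $\varepsilon^*(s)$ is the infimum of those $\varepsilon$ for which some, possibly randomized, test $\varphi$ satisfies
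\[
P_0\{\varphi=1\}+\sup_{\theta\in\Theta(s,\varepsilon)}P_\theta\{\varphi=0\}\le\eta .
\]
We allow any real $s\ge1$ here. For $s\ge p$ the sparsity constraint is void.
\end{definition}

Our assumption is that $\Omega:=\Sigma^{-1}$ is diagonally dominant:
\begin{equation}\label{D}\tag{D}
\Omega_{ii}\ge\sum_{j\ne i}|\Omega_{ij}|\qquad\text{for every } i.
\end{equation}
Equivalently, when a noise coordin is regressed on all the others, the coefficients have $\ell_1$ norm at most one. For $\Omega_{ij}\le0$ these are the Gaussian free fields on weighted graphs. The class includes independent heteroscedastic noise, the two models of \cite{KG}, AR(1) noise and conditional autoregressions on any graph. Schur complements preserve \eqref{D}, so latent vertices can be integrated out. Hence the class also includes nested random effects of any depth and balance, and any of these models plus independent measurement error.

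\subsection{Related work}

For $\Sigma=I_p$, Baraud \cite{Baraud} and Collier, Comminges and Tsybakov \cite{CCT} established
\begin{equation}\label{iid}
\varepsilon^*(s)^2\asymp s\log\bigl(1+\sqrt p/s\bigr).
\end{equation}
Diagonal covariances were studied by Laurent, Loubes and Marteau \cite{LLM} and settled by Chhor, Mukherjee and Sen \cite{CMS}. For $s=p$ the squared rate is $\|\Sigma\|_F$ for every $\Sigma$; see \cite{LGS}.

Less is known when sparsity and dependence are both present. Hall and Jin \cite{HJ} obtain an asymptotic boundary for signals with random support under polynomial off-diagonal decay. Cai, Liu and Xia \cite{CLX} work with well conditioned sparse precision matrices. Wang, Yang and Tsybakov \cite{WYT} find the worst case rate over covariances with a bounded Frobenius norm. Abdalla, Paouris and Vershynin \cite{APV} give a lower bound for general sets of alternatives, and show that it is sharp under regularity conditions. The results of \cite{KG}, and their counterpart for estimation \cite{KG2}, rely on the explicit eigenspaces of the covariance. To our knowledge no explicit rate was available for Gaussian fields on general graphs.

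Our lower bounds use ideas from spectral graph theory. Truncating a heat kernel to produce a sparse vector of low energy comes from Arora, Barak and Steurer \cite{ABS} and O'Donnell and Witmer \cite{OW}. Turning many small eigenvalues into many disjointly supported vectors is the subject of the higher order Cheeger inequalities \cite{LOT,LRTV}. We need a local version that controls the size of each support, and we prove it from scratch.

\subsection{Main contributions}

Write $[A]_s$ for the Euclidean norm of the $s^2$ entries of a matrix $A$ that are largest in absolute value. Theorem \ref{thm:main} states that under \eqref{D}, up to logarithmic factors and a factor $1+\delta$ in $s$,
\[
\varepsilon^*(s)^2\approx\bigl[(\Omega+\lambda I)^{-1}\bigr]_s .
\]
The cutoff $\lambda$ is defined in \eqref{cutoff}. Roughly, $1/\lambda$ is the time the random walk generated by $\Omega$ needs to spread beyond every set of $s$ vertices. Noise modes slower than this are too spread out to imitate an $s$-sparse signal, and the resolvent removes them. Three further conclusions accompany the formula.
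\begin{itemize}
\item \textbf{Computation.} The rate and the test require only matrix inversions and sorting. No search over supports is needed, although the graph and its conditioning are arbitrary.
\item \textbf{Sharp rates for stationary noise.} Theorem \ref{thm:flat} expresses the rate through the eigenvalues of $\Sigma$. For power law spectra the bounds match up to constants, with no slack in $s$. For example, AR(1) noise with unit variance and correlation length $\ell\le p$ has
\begin{equation}\label{ar}
\varepsilon^*(s)^2\asymp\frac{s\wedge\ell}{\ell}\; s\log\Bigl(1+\frac{\sqrt{p\,(s\wedge\ell)}}{s}\Bigr),\qquad 1\le s\le p .
\end{equation}
\item \textbf{Estimation.} Theorem \ref{thm:est} shows that under \eqref{D}, not knowing the support costs only logarithmic factors and a constant factor in $s$.
\end{itemize}

\subsection{Notation}

The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. Constants in $\lesssim$ and $\asymp$ depend only on $\eta$ unless stated otherwise. The energy of a vector is $\cE(u)=u^\top\Omega u$. For $\mu,t>0$ put
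\[
G_\mu=(\Omega+\mu I)^{-1},\qquad P_\mu=\mu G_\mu,\qquad H_t=e^{-t\Omega},
\]
with $G_\infty=0$ and $P_\infty=I$. Soft thresholding $T_\tau(x)=\sgn(x)(|x|-\tau)_+$ acts entrywise. For an integer $1\le s\le p$, the function $[\cdot]_s$ is a norm, and
\begin{equation}\label{K}
[A]_s\le\|T_\tau A\|_F+s\tau\ \text{ for all }\tau\ge0,\qquad \|T_\tau A\|_F\le[A]_s\ \text{ for }\tau=[A]_s/s .
\end{equation}
The second inequality holds because fewer than $s^2$ entries exceed $[A]_s/s$. We also set
\[
\langle A\rangle_s=\max_i\max_{|S|\le s}\sum_{j\in S}|A_{ij}| .
\]
For symmetric $A$, the Schur test gives $\|A_{SS'}\|\le\langle A\rangle_s$ whenever $|S|,|S'|\le s$.

\section{Diagonally dominant precision}\label{sec:main}

Assume \eqref{D}. Fix an integer $1\le s\le p$ and $\delta\in(0,1]$. The function $\mu\mapsto\langle P_\mu\rangle_s$ is continuous, with limits $0$ at zero and $1$ at infinity. So we can choose, for instance by bisection, a number $\lambda>0$ with
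\begin{equation}\label{cutoff}
\frac{\delta}{80}\le1-\langle P_\lambda\rangle_s\le\frac{\delta}{40}.
\end{equation}
For any such $\lambda$, define
\[
\psi^2:=[G_\lambda]_s .
\]

\subsection{Upper bound}

The filter $I-P_\lambda=G_\lambda\Omega$ retains a fixed fraction of every $s$-sparse signal. It interpolates between the raw data at $\lambda=0$ and the innovated transform $\Omega X$ of \cite{HJ} at large $\lambda$. For diagonal noise, the tests of \cite{LLM,CMS} treat coordinates of large and small variance differently. Here a single coordinate carries noise at many frequencies, so we split each coordinate at a frequency of its own.

Let $\tau=\psi^2/s$ and $J=\lceil\log_2(2s^2)\rceil$. For each $i$, let $\mu(i)$ be the smallest $\mu\in\{\lambda,2\lambda,\dots,2^{J-1}\lambda\}$ with $\mu\|G_\mu e_i\|^2\ge4\tau$. Put $\mu(i)=\infty$ if there is none. Define
\[
V_i=\bigl((I-P_{\mu(i)})X\bigr)_i,\qquad W_i=\bigl((P_{\mu(i)}-P_\lambda)X\bigr)_i ,
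\]
so that $V+W=(I-P_\lambda)X$. Let $\Gamma$ be the covariance matrix of $V$. The test $\varphi^*$ rejects when
\[
\max_i|W_i|>a:=\sqrt{10J\tau\log(8p/\eta)}\qquad\text{or}\qquad\|V\|^2-\tr\Gamma>b:=64\sqrt J\,\psi^2/\eta .
\]

\begin{proposition}[Upper bound]\label{prop:up}
There is a constant $C_\eta$ such that $\varphi^*$ has risk at most $\eta$ against $\Theta(s,\varepsilon)$ whenever $\varepsilon^2\ge C_\eta\,\delta^{-2}\psi^2\log(ep)\log(es)$.
\end{proposition}

\subsection{Lower bound}

We show that many large entries of $G_\lambda$ force the existence of many disjointly supported sparse vectors of low energy. Their span contains a copy of the problem with independent noise, to which \eqref{iid} applies.

\begin{proposition}[Lower bound]\label{prop:low}
We have $\psi^2\lesssim\log^2(es)\;\varepsilon^*\bigl((1+\delta)s\bigr)^2$.
\end{proposition}

\subsection{Synthesis}

Propositions \ref{prop:up} and \ref{prop:low} place $\psi$ between the rates at two neighbouring sparsity levels.

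\begin{theorem}\label{thm:main}
Let $\Sigma^{-1}$ satisfy \eqref{D}. For every integer $1\le s\le p$, every $\delta\in(0,1]$ and every $\lambda$ satisfying \eqref{cutoff},
\[
\frac{\delta^2\,\varepsilon^*(s)^2}{\log(ep)\log(es)}\ \lesssim\ \bigl[(\Sigma^{-1}+\lambda I)^{-1}\bigr]_s\ \lesssim\ \log^2(es)\;\varepsilon^*\bigl((1+\delta)s\bigr)^2 .
\]
\end{theorem}

\begin{remark}[Known cases]
Take $\delta=1$. If $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_p)$ with decreasing $\sigma_i$, then $\psi^2\asymp(\sum_{i\le s^2\wedge p}\sigma_i^2)^{1/2}$. Next consider groups of size $m$ with correlation $\gamma$ inside each group. The eigenvalues of $\Sigma$ are $1-\gamma$ and $\sigma_1=1-\gamma+\gamma m$. We find $\lambda\asymp1/(1-\gamma)$ for $s\le m/2$ and $\lambda\asymp1/\sigma_1$ for $s\ge m$. Accordingly,
\[
\psi^2\asymp(1-\gamma)(s\wedge\sqrt p)\qquad\text{and}\qquad\psi^2\asymp(1-\gamma)(s\wedge\sqrt p)+\frac{\sigma_1}{m}\,(s\wedge\sqrt{pm}) .
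\]
Up to logarithms these are the rates of \cite{KG}. The change between them is a jump of the cutoff $\lambda$.
\end{remark}

\begin{remark}[The losses]
The factor $\log(ep)$ is needed already for $\Sigma=I_p$ and $s=1$. We do not know whether the factors $\log(es)$ are optimal. As shown in \cite{KG}, the rate can jump by an unbounded factor between $s$ and $s+1$. Theorem \ref{thm:main} locates such transitions within a factor $1+\delta$, but does not describe the rate inside them.
\end{remark}

\begin{remark}[Comparable covariances]\label{rem:compare}
Adding independent noise cannot decrease $\varepsilon^*$. Hence, if $\Sigma'\preceq\Sigma\preceq K\Sigma'$, the squared rates for $\Sigma$ and $\Sigma'$ differ by a factor of at most $K$. All our rates therefore extend to covariances comparable to one that satisfies the hypotheses.
\end{remark}

\section{Stationary noise}\label{sec:flat}

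Call $\Sigma$ \emph{flat} if it has an orthonormal eigenbasis whose entries are at most $\sqrt{2/p}$ in absolute value. Every translation invariant covariance on a finite abelian group is flat, as is every function of the Laplacian of a path. Let $\sigma_1\ge\dots\ge\sigma_p$ be the eigenvalues of $\Sigma$. Put $n_0=\lceil p/(4s)\rceil$ and
\[
\phi_n^2=\sigma_n\,\frac{sn}{p}\log\Bigl(1+\frac{p}{s\sqrt n}\Bigr),\qquad
\kappa_n=\frac{\sum_m(\sigma_n/\sigma_m)e^{-\sigma_n/\sigma_m}}{\sum_me^{-\sigma_n/\sigma_m}} .
\]
The quantity $\phi_n^2$ is the rate \eqref{iid} in dimension $n$, with sparsity $sn/p$ and noise variance $\sigma_n$.

\begin{theorem}\label{thm:flat}
Let $\Sigma$ be flat and $1\le s\le p$. Then
\[
\varepsilon^*(s)\lesssim\sum_{j\ge0:\ 2^jn_0\le p}\phi_{2^jn_0}.
\]
If \eqref{D} also holds, then
\[
\varepsilon^*(88s)^2\gtrsim\max_{n_0\le n\le p}\phi_n^2/\kappa_n,\qquad\text{and}\qquad\kappa_n\le\log(ep/n).
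\]
\end{theorem}

The two expressions differ by a power of $\log(es)$ at most. When one frequency dominates, they agree up to constants.

\begin{corollary}\label{cor:power}
Let $\Sigma$ be flat and satisfy \eqref{D}. Suppose $\sigma_n\asymp v\,(\ell\wedge p/n)^\beta$ for some $v>0$, $1\le\ell\le p$ and $\beta\in(0,\infty)\setminus\{\frac12,1\}$. Then for all $1\le s\le p$,
\[
\varepsilon^*(s)^2\asymp v\,w^{\beta-1}s\log\Bigl(1+\frac{\sqrt{pw}}{s}\Bigr),\qquad
w=\begin{cases}1&\text{if }\beta<1/2,\\ 1\vee(\ell\wedge s^2/p)&\text{if }1/2<\beta<1,\\ \ell\wedge s&\text{if }\beta>1.\end{cases}
\]
The constants depend only on $\eta$, $\beta$ and the constants in the assumption on $\sigma_n$.
\end{corollary}

\begin{remark}[Autoregressive noise]
Let $\Sigma_{ij}=\gamma^{|i-j|}$ with $\gamma\in[0,1)$ and $\ell=1/(1-\gamma)\le p$. Then
\[
(1-\gamma^2)\,\cE(u)=\gamma\sum_{i<p}(u_{i+1}-u_i)^2+(1-\gamma)^2\|u\|^2+\gamma(1-\gamma)(u_1^2+u_p^2).
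\]
Let $L$ be the Laplacian of the path. Averaging over the first and last $\lfloor\ell\rfloor$ coordinates gives $u_1^2+u_p^2\lesssim\ell\,u^\top Lu+\|u\|^2/\ell$. So $\Omega$ is comparable to $\ell L+I/\ell$, whose inverse satisfies Corollary \ref{cor:power} with $\beta=2$ and $v=1/\ell$. With Remark \ref{rem:compare} this proves \eqref{ar}. Ignoring logarithms, and for large $\ell$, the correlation helps when $s\ll\ell\wedge p^{1/4}\ell^{1/2}$ and hurts when $s\gg\sqrt p\vee p^{1/4}\ell^{1/2}$.
\end{remark}

\begin{remark}[Long memory and lattices]
For $0<\beta<2$, the matrix $\Omega=(L+\ell^{-2}I)^{\beta/2}$ is a positive mixture of the matrices $I-e^{-t(L+\ell^{-2}I)}$. It therefore satisfies \eqref{D}, by Lemma \ref{lem:basic}(c). It has $\sigma_n\asymp(\ell\wedge p/n)^\beta$, and $\ell=p$ corresponds to the spectral density $|\omega|^{-\beta}$. For $\ell=p$ and $1/2<\beta<1$, the squared rate is \eqref{iid} for $s\le\sqrt p$ and $s^{2\beta-1}p^{1-\beta}$ beyond. The free field on a $q$-dimensional torus, with $\ell^{-2/q}I$ added to the Laplacian, has $\beta=2/q$. For $q=3$ and $\ell=p$, the squared rate is thus $(ps)^{1/3}$ when $s\ge\sqrt p$.
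\end{remark}

\section{Discussion}

\subsection{Sparse estimation}

Define the minimax risk and the largest risk of an oracle that knows the support:
\[
r^*(s)^2=\inf_{\hat\theta}\sup_{\|\theta\|_0\le s}E\|\hat\theta-\theta\|^2,\qquad\mathcal O(s)=\max_{|U|\le s}\tr\bigl((\Omega_{UU})^{-1}\bigr).
\]
For a known support $U$ the minimax risk is $\tr((\Omega_{UU})^{-1})$, so $\mathcal O(s)\le r^*(s)^2$. Under \eqref{D} this inequality can nearly be reversed.

\begin{theorem}\label{thm:est}
Assume \eqref{D}, let $1\le s\le p$ be an integer, and choose $\lambda$ with $\langle P_\lambda\rangle_{2s}=1/4$. Let $\upsilon^2$ be the sum of the $s$ largest diagonal entries of $G_\lambda$. Then, with universal constants,
\[
\frac{r^*(s)^2}{\log(ep)}\lesssim\upsilon^2\lesssim\log^2(es)\,\mathcal O(770s)\le\log^2(es)\,r^*(770s)^2 .
\]
The first bound is attained by iterative hard thresholding of the filtered data.
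\end{theorem}

\subsection{Future directions}

We have not treated every $\Sigma$, and some hypothesis like \eqref{D} is needed for our lower bounds. To see this, let $p$ be a large multiple of $4$. Let $\Sigma$ be circulant, with eigenvalue $M$ at the frequencies $|k|<p/4$ and eigenvalue $1$ at the others. By the Vandermonde determinant, a nonzero vector with at most $p/2$ nonzero entries cannot vanish at all of the other frequencies. So $\varepsilon^*(s)$ stays bounded as $M\to\infty$ for $s\le p/2$, while $\phi_{n_0}\to\infty$.

A natural next class consists of the precision matrices that become diagonally dominant after a diagonal rescaling. It contains all rank one patterns considered in \cite{KG}. It would also be useful to know how many replicates are needed to attain our rates when the graph is unknown.

\section{Proofs}

\subsection{Consequences of diagonal dominance}

Under \eqref{D}, put $\epsilon_{xy}=-\sgn(\Omega_{xy})$ and $c_x=\Omega_{xx}-\sum_{y\ne x}|\Omega_{xy}|\ge0$. Then
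\begin{equation}\label{energy}
\cE(u)=\sum_{x<y}|\Omega_{xy}|\,(u_x-\epsilon_{xy}u_y)^2+\sum_xc_xu_x^2 .
\end{equation}

\begin{lemma}\label{lem:basic}
Assume \eqref{D}.
\begin{enumerate}
\item[(a)] $\cE(T_\tau u)\le\cE(u)$ for all $u$ and $\tau\ge0$.
\item[(b)] If $f_1,\dots,f_M$ have disjoint supports, then $\cE(\sum_jf_j)\le2\sum_j\cE(f_j)$.
\item[(c)] Every row of $H_t$ and of $P_\mu$ has $\ell_1$ norm at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{energy}, since $T_\tau$ is odd and $1$-Lipschitz. For (b), each term of \eqref{energy} involves at most two of the $f_j$. For (c), the rows of $I-h\Omega$ have $\ell_1$ norm at most one for small $h>0$. Now use $H_t=\lim_n(I-t\Omega/n)^n$ and $P_\mu=\int_0^\infty\mu e^{-\mu t}H_t\,dt$.
\end{proof}

\subsection{Key results for lower bounds}

We assume \eqref{D} throughout this subsection. For $t>0$ write
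\[
u_i=H_te_i,\qquad d_i=\|u_i\|^2=(H_{2t})_{ii}\in(0,1),\qquad\rho_i=2\cE(u_i)/d_i .
\]

\begin{lemma}\label{lem:one}
There is a unit vector $f_i$ with support $\{x:|H_t(x,i)|>d_i/4\}$ and $\cE(f_i)\le\rho_i$. Moreover $\rho_i\le t^{-1}\log(1/d_i)$.
\end{lemma}

\begin{proof}
Let $f=T_{d_i/4}u_i$. Since $T_\tau(x)^2\ge x^2-2\tau|x|$ and $\|u_i\|_1\le1$, we have $\|f\|^2\ge d_i/2$. By Lemma \ref{lem:basic}(a), $f_i=f/\|f\|$ has energy at most $\rho_i$. The function $h(t)=\log\|H_te_i\|^2$ is convex, because it is the logarithm of a positive combination of exponentials. Also $h(0)=0$ and $-h'(t)=\rho_i$. Hence $t\rho_i\le-h(t)$.
\end{proof}

The next lemma is the local form of the higher order Cheeger inequality that we need.

\begin{lemma}\label{lem:many}
Let $\mathcal I$ be a nonempty set of indices with $d_i\ge\tau>0$ and $\rho_i\le\rho$ for all $i\in\mathcal I$. Put $D=\sum_{i\in\mathcal I}d_i$. Then there are at least $D/32$ unit vectors with disjoint supports, each with at most $4/\tau$ nonzero entries and energy at most $32\rho$.
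\end{lemma}

\begin{proof}
Take the vectors $f_i$ of Lemma \ref{lem:one}. By Lemma \ref{lem:basic}(c), each has at most $4/\tau$ nonzero entries, and for every coordinate $x$,
\begin{equation}\label{pack}
\sum_{j\in\mathcal I}d_j\,\mathbf 1\{x\in\supp f_j\}\le4\sum_j|H_t(x,j)|\le4 .
\end{equation}
Let $B_i\sim\mathrm{Bernoulli}(d_i/8)$ be independent, and put $F(x)=(B_if_i(x))_{i\in\mathcal I}$. For $z\in\R^{\mathcal I}$ define
\[
Q_i(z)=T_{m_i(z)}(z_i),\qquad m_i(z)=\max_{j\ne i}|z_j| ,
\]
where an empty maximum is zero. Let $g_i(x)=Q_i(F(x))$. At most one $Q_i(z)$ is nonzero, so the $g_i$ have disjoint supports. Also $|g_i|\le|f_i|$ entrywise.

The map $Q=(Q_i)$ is odd, and $|Q_i(z)-Q_i(z')|\le2\|z-z'\|$ for each $i$. At most two of these differences are nonzero, so $\|Q(z)-Q(z')\|^2\le8\|z-z'\|^2$. Apply this to each term of \eqref{energy}, with $z=F(x)$ and $z'=\epsilon_{xy}F(y)$ or $z'=0$. We get $\sum_i\cE(g_i)\le8\sum_iB_i\cE(f_i)$, and therefore $E\sum_i\cE(g_i)\le D\rho$.

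By \eqref{pack}, the event $\{m_i(F(x))=0\}$ has probability at least $1/2$. It is independent of $B_i$, and on it $g_i(x)=B_if_i(x)$. Hence $E\sum_i\|g_i\|^2\ge D/16$. So for some outcome,
\[
\sum_{i\in\mathcal I}\Bigl(\|g_i\|^2-\frac{\cE(g_i)}{32\rho}\Bigr)\ge\frac D{32}.
\]
Each term is at most one, so at least $D/32$ terms are positive. Normalizing the corresponding $g_i$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:slow}
If $\langle P_\lambda\rangle_s=\alpha\in(0,1)$, there is a unit vector $f$ with
\[
\|f\|_0\le s+\frac{32(1-\alpha)s}{\alpha^2},\qquad\cE(f)\le\frac{2\lambda}{\alpha}\log\frac{4s}{\alpha^2}.
\]
\end{lemma}

\begin{proof}
Choose $i$ and $S$ attaining $\langle P_\lambda\rangle_s$, and let $m(t)=\sum_{j\in S}|H_t(i,j)|\le1$. If $\zeta$ is exponential with rate $\lambda$, then $E\,m(\zeta)\ge\alpha$. Put $t_0=\alpha/(2\lambda)$ and $q=P\{\zeta<t_0\}\le\alpha/2$. Some $t\ge t_0$ has $m(t)\ge(\alpha-q)/(1-q)$. For this $t$, we have $m(t)\ge\alpha/2$ and $1-m(t)\le2(1-\alpha)$.

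By Cauchy--Schwarz, $d_i\ge\alpha^2/(4s)$. The $\ell_1$ mass of $u_i$ outside $S$ is at most $2(1-\alpha)$. So at most $8(1-\alpha)/d_i$ entries outside $S$ exceed $d_i/4$. The vector $f_i$ of Lemma \ref{lem:one} has the stated properties.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $f_1,\dots,f_M$ be unit vectors with disjoint supports of size at most $m$ and energy at most $\rho$. If $k\ge1$ is an integer with $km\le s$, then
\[
\varepsilon^*(s)^2\gtrsim\frac k\rho\log\Bigl(1+\frac{\sqrt M}{k}\Bigr)\gtrsim\frac{k\wedge\sqrt M}{\rho},\qquad\mathcal O(s)\ge\frac{k\wedge M}{2\rho}.
\]
\end{lemma}

\begin{proof}
Let $F$ be the matrix with columns $f_j$, and restrict to $\theta=Fz$ with $\|z\|_0\le k$. Then $\|\theta\|=\|z\|$ and $\|\theta\|_0\le s$. By Lemma \ref{lem:basic}(b), $A=F^\top\Omega F\preceq2\rho I_M$. The statistic $A^{-1}F^\top\Omega X\sim N(z,A^{-1})$ is sufficient for $z$. It can be generated from an observation with law $N(z,I_M/(2\rho))$ by adding independent noise. So the first claim follows from \eqref{iid} in dimension $M$.

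For the second claim, let $U$ be the union of $k\wedge M$ of the supports. By the Courant--Fischer theorem, $\Omega_{UU}$ has at least $k\wedge M$ eigenvalues that are at most $2\rho$.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:main}}

\begin{proof}[Proof of Proposition \ref{prop:up}]
Write $G=G_\lambda$ and $\alpha=\langle P_\lambda\rangle_s\ge1/2$. Some entry of $G$ is at least $\alpha/(\lambda s)$ in absolute value. Hence $\tau\ge1/(2\lambda s^2)\ge1/(2^J\lambda)$.

\emph{The variance of $W$.} For $\lambda\le\mu\le\infty$ we have $P_\mu-P_\lambda=\Omega(G-G_\mu)$, and $0\preceq P_\mu-P_\lambda\preceq I$. All these matrices commute, so $(P_\mu-P_\lambda)\Sigma(P_\mu-P_\lambda)\preceq G-G_\mu$. Thus $\Var(W_i)\le(G-G_{\mu(i)})_{ii}$.

Next, $G_\mu-G_{2\mu}=\mu G_\mu G_{2\mu}\preceq\mu G_\mu^2$. Each grid point $\mu<\mu(i)$ therefore contributes at most $4\tau$ to the telescoping sum for $(G-G_{\mu(i)})_{ii}$. If $\mu(i)=\infty$, there is one more term, $(G_{2^J\lambda})_{ii}\le\tau$. In all cases
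\begin{equation}\label{varW}
\Var(W_i)\le5J\tau .
\end{equation}

\emph{The covariance of $V$.} Let $g_i=G_{\mu(i)}e_i$. Since $\Sigma(I-P_\mu)=G_\mu$, we have $\Gamma_{ij}=((I-P_{\mu(j)})g_i)_j$. Group the indices $j$ by the at most $J$ finite values of $\mu(j)$, and use $\|I-P_\mu\|\le1$. This gives $\|\Gamma\|_F^2\le J\sum_i\|g_i\|^2$.

Fix $i$ with $\mu=\mu(i)<\infty$. By Lemma \ref{lem:basic}(c), $\|g_i\|_1\le1/\mu$. The definition of $\mu(i)$ then gives $\|g_i\|^2\ge4\tau\|g_i\|_1$. The resolvent identity gives $g_i=RGe_i$ with $R=I-(\mu-\lambda)G_\mu$. Here $\|R\|\le1$, and the rows of $R$ have $\ell_1$ norm at most $2$. Write $Ge_i=y+y'$ with $y=T_\tau(Ge_i)$ and $\|y'\|_\infty\le\tau$. Then
\[
\|g_i\|^2=\langle g_i,Ry\rangle+\langle g_i,Ry'\rangle\le\|g_i\|\|y\|+2\tau\|g_i\|_1\le\|g_i\|\|y\|+\tfrac12\|g_i\|^2 .
\]
So $\|g_i\|\le2\|T_\tau(Ge_i)\|$. Summing over $i$ and using \eqref{K},
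\begin{equation}\label{covV}
\|\Gamma\|_F\le2\sqrt J\,\|T_\tau G\|_F\le2\sqrt J\,\psi^2 .
\end{equation}

\emph{The errors.} By \eqref{varW}, $P\{\max_i|W_i-EW_i|>a\}\le\eta/4$ for every $\theta$. With $\nu=EV$, the statistic $\|V\|^2$ has mean $\tr\Gamma+\|\nu\|^2$ and variance at most $2\|\Gamma\|_F^2+4\|\Gamma\|_F\|\nu\|^2$. By Chebyshev's inequality and \eqref{covV}, the type I error is at most $\eta/4+2\|\Gamma\|_F^2/b^2\le\eta/2$.

If $\max_i|EW_i|>2a$, the test accepts with probability at most $\eta/4$. If $\|\nu\|^2\ge2b$, it accepts with probability at most $2\|\Gamma\|_F^2/b^2+8\|\Gamma\|_F/b\le\eta/2$. Suppose that neither condition holds, and that $\theta$ has support $S$ with $|S|\le s$. Since $\|(P_\lambda)_{SS}\|\le\alpha$,
\[
\frac{\delta}{80}\|\theta\|\le\bigl\|((I-P_\lambda)\theta)_S\bigr\|\le\|\nu\|+\sqrt s\max_i|EW_i|\le\sqrt{2b}+2a\sqrt s .
\]
The square of the right side is $\lesssim\psi^2\log(ep)\log(es)$. So for large $C_\eta$, every $\theta\in\Theta(s,\varepsilon)$ satisfies one of the two conditions.
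\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Write $\varepsilon=\varepsilon^*((1+\delta)s)\ge\varepsilon^*(s)$. By \eqref{cutoff}, the vector of Lemma \ref{lem:slow} has at most $(1+\delta)s$ nonzero entries. Lemma \ref{lem:reduce} with $k=M=1$ gives
\begin{equation}\label{slowmode}
1/\lambda\lesssim\varepsilon^2\log(es).
\end{equation}

We claim that for every $t>0$,
\begin{equation}\label{heat}
[H_{2t}]_s\le8+C\,\varepsilon^2\log(es)/t ,
\end{equation}
where $C$ depends only on $\eta$. Let $h=[H_{2t}]_s$, and assume $h>8$. Put $\tau=h/(2s)$, $\mathcal I=\{i:d_i>\tau\}$ and $D=\sum_{i\in\mathcal I}d_i$.

Since $|(H_{2t})_{ij}|\le\sqrt{d_id_j}$, every entry of $H_{2t}$ that exceeds $\tau$ in absolute value lies in a row or a column indexed by $\mathcal I$. Row $i$ has squared norm $\|H_tu_i\|^2\le d_i$. Hence $\|T_\tau H_{2t}\|_F^2\le2D$. Now \eqref{K} gives $h\le\sqrt{2D}+h/2$, that is, $D\ge h^2/8$.

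Because $\tau>4/s$, Lemma \ref{lem:one} gives $\rho_i\le\log(es)/t$ on $\mathcal I$. Lemma \ref{lem:many} yields $M\ge h^2/256$ unit vectors with disjoint supports of size at most $4/\tau$ and energy at most $32\log(es)/t$. Apply Lemma \ref{lem:reduce} with $k=\lfloor s\tau/4\rfloor=\lfloor h/8\rfloor\ge h/16$. It gives $\varepsilon^2\gtrsim ht/\log(es)$, which proves \eqref{heat}.

Finally, $G_\lambda=\int_0^\infty e^{-\lambda t}H_t\,dt$. Use the bound $[H_t]_s\le s$ for $t\le1/(\lambda s)$ and \eqref{heat} for larger $t$:
\[
\psi^2\le\frac9\lambda+2C\varepsilon^2\log(es)\int_{1/(\lambda s)}^\infty e^{-\lambda t}\,\frac{dt}{t}\le\frac9\lambda+2C\varepsilon^2\log^2(es).
\]
Together with \eqref{slowmode}, this completes the proof.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:flat}}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
\emph{Upper bound.} The statistic is a soft thresholded version of the truncated $\chi^2$ statistic of \cite{CCT}, applied in each frequency band. Let $n$ range over the numbers $2^jn_0\le p$, and put $\Phi=\sum_n\phi_n$. Let $\Pi_n$ project onto the flat eigenvectors with indices in $[n,2n)$. Set
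\[
k_n=\frac{sn}p,\qquad t_n^2=2\log_+\frac{n}{k_n^2},\qquad h_n=t_n\sqrt{\frac{2n\sigma_n}{p}},\qquad S_n=\|T_{h_n}(\Pi_nX)\|^2 .
\]
The variables $S_n$ are independent. Since $k_n\ge1/4$, we have
\begin{equation}\label{phis}
\sigma_n\lesssim\sigma_n(k_n\wedge\sqrt n)\lesssim\phi_n^2,\qquad sh_n^2\le8\phi_n^2 .
\end{equation}
By flatness, each coordinate of $\Pi_nX$ has variance at most $2n\sigma_n/p$. For standard normal $Z$ we have $E\,T_t(Z)^2\le e^{-t^2/2}$. So the null mean satisfies $m_n:=E_0S_n\le2\sigma_n(n\wedge k_n^2)$, and hence $\sigma_nm_n\lesssim\phi_n^4$.

Let $\zeta$ be any centered normal variable and $\Delta(y)=E\,T_h(y+\zeta)^2-E\,T_h(\zeta)^2$. This function is even and convex, and $\Delta(0)=0$. For $|y|>h$ we have $\Delta''(y)=2P\{|y+\zeta|>h\}\ge1$. Therefore $\Delta(y)\ge T_h(y)^2/2$, which gives
\[
b_n^2:=E_\theta S_n-m_n\ge\tfrac12\|T_{h_n}(\Pi_n\theta)\|^2 .
\]
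Let $\theta$ have support $S$ with $|S|\le s$. Let $\Pi$ project onto the first $n_0-1$ eigenvectors. Then $\|\Pi_{SS}\|\le\tr\Pi_{SS}\le2s(n_0-1)/p\le1/2$. With \eqref{phis},
\begin{equation}\label{bands}
\tfrac12\|\theta\|\le\sum_n\|(\Pi_n\theta)_S\|\le\sqrt2\sum_nb_n+\sqrt8\,\Phi .
\end{equation}
The statistic $Y=\sum_n(S_n-m_n)/\phi_n$ has mean $B=\sum_nb_n^2/\phi_n\ge(\sum_nb_n)^2/\Phi$. The gradient of $\|T_hy\|^2$ is $2T_hy$, so the Gaussian Poincar\'e inequality gives $\Var(S_n)\le4\sigma_nE_\theta S_n$. Consequently
\[
\Var(Y)\le\sum_n\frac{4\sigma_n(m_n+b_n^2)}{\phi_n^2}\lesssim\sum_n(\phi_n^2+b_n^2)\le\Phi^2+\Phi B .
\]
Reject when $Y>K\Phi$, where $K\ge1$. Under the null, $B=0$. By \eqref{bands}, $B\ge2K\Phi$ once $\|\theta\|/\Phi$ exceeds a constant depending on $K$. By Chebyshev's inequality, both errors are then $O(1/K)$. It remains to take $K$ large.

\emph{Lower bound.} Fix $n\ge n_0$. Put $t=\sigma_n/2$, $y_m=\sigma_n/\sigma_m$ and $\Lambda=\tr H_{2t}=\sum_me^{-y_m}\ge n/e$. The function $x\mapsto\log\sum_me^{-xy_m}$ is convex. Comparing its values at $0$ and $1$ gives $\kappa_n\le\log(p/\Lambda)\le\log(ep/n)$.

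Let $\tau=\Lambda/(2p)$ and $\mathcal I=\{i:d_i\ge\tau\}$. Since $\sum_id_i=\Lambda$, we have $D\ge\Lambda/2$. By flatness, $\cE(u_i)=(\Omega H_{2t})_{ii}\le2\kappa_n\Lambda/(p\sigma_n)$. So $\rho_i\le8\kappa_n/\sigma_n$ on $\mathcal I$. Lemma \ref{lem:many} yields $M\gtrsim n$ unit vectors with disjoint supports of size at most $22p/n$ and energy $\lesssim\kappa_n/\sigma_n$. Apply Lemma \ref{lem:reduce} at sparsity $88s$, with $k=\lceil sn/p\rceil\le4sn/p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
Let $g(x)=x\log(1+p/(s\sqrt x))$ and $F(x)=v(\ell\wedge p/x)^\beta(s/p)g(x)$. Then $\phi_n^2\asymp F(n)$, and the claimed rate is $F(x_*)$ with $x_*=p/w$. For $z\ge1$, elementary properties of the logarithm give:
\begin{enumerate}
\item[(i)] $\sqrt z\,g(x)\le g(zx)\le z\,g(x)$ for all $x>0$;
\item[(ii)] $g(zx)\le2\sqrt z\,g(x)$ if $x\ge p^2/s^2$;
\item[(iii)] $g(x/z)\le z^{-1}(1+\log z)\,g(x)$ if $x\le p^2/s^2$.
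\end{enumerate}
We check that on $[p/(4s),p]$ the function $F$ decays polynomially on both sides of $x_*$.

If $\beta<1/2$, then $x_*=p$, and (i) gives $F(x_*/z)\le z^{\beta-1/2}F(x_*)$.

If $\beta>1$, then (i) gives $F(zx_*)\le z^{1-\beta}F(x_*)$. On the left, if $x_*=p/\ell$, then (i) gives $F(x_*/z)\le z^{-1/2}F(x_*)$. Otherwise $x_*=p/s$, and only $z\le4$ occurs.

If $1/2<\beta<1$ and $x_*<p$, then (ii) gives $F(zx_*)\le2z^{1/2-\beta}F(x_*)$. On the left, if $x_*\le p/\ell$, then (i) again gives the factor $z^{-1/2}$. Otherwise $x_*\le p^2/s^2$, and (iii) gives the factor $z^{\beta-1}(1+\log z)$.

The sum in Theorem \ref{thm:flat} is therefore dominated by a geometric series, and $\varepsilon^*(s)^2\lesssim F(x_*)$.

For the lower bound take $n=\lceil x_*\rceil$, so that $n\ge n_0$ and $n\ge p/\ell$. Then $y_m=\sigma_n/\sigma_m\gtrsim(m/n)^\beta$ for $m\ge n$. Hence $\sum_my_me^{-y_m}\le\sum_me^{-y_m/2}\lesssim n$, and $\kappa_n\lesssim1$. Thus $\varepsilon^*(88s)^2\gtrsim F(x_*)$. The claimed rate changes by a bounded factor when $s$ does, so this proves the lower bound for $s\ge88$. For $s<88$ the claimed rate is of order $v\log(ep)$. That bound follows from Lemma \ref{lem:reduce} applied to $e_1,\dots,e_p$ with $k=1$, because $\Omega_{ii}\le1/\sigma_p\lesssim1/v$.
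\end{proof}

\subsection{Proof of Theorem \ref{thm:est}}

\emph{Upper bound.} We follow the contraction argument of Blumensath and Davies \cite{BD}. Write $P=P_\lambda$ and $(I-P)X=\theta-P\theta+\zeta$. The noise $\zeta$ has covariance $(I-P)G_\lambda\preceq G_\lambda$. Hence $Z:=\max_{|S|\le2s}\|\zeta_S\|$ satisfies
\[
EZ^2\le2\upsilon^2\,E\max_i\frac{\zeta_i^2}{(G_\lambda)_{ii}}\lesssim\upsilon^2\log(ep).
\]
Let $\mathrm{HT}$ keep the $s$ entries of a vector that are largest in absolute value. Define
\[
\hat\theta^0=\mathrm{HT}(X),\qquad\hat\theta^{k+1}=\mathrm{HT}\bigl((I-P)X+P\hat\theta^k\bigr).
\]
For any $z$ we have $\|\mathrm{HT}(z)-\theta\|\le2\|(z-\theta)_S\|$, where $S=\supp\theta\cup\supp\mathrm{HT}(z)$. At step $k+1$, $z-\theta=P(\hat\theta^k-\theta)+\zeta$. Since $\langle P\rangle_{2s}=1/4$, the Schur test gives
\[
\|\hat\theta^{k+1}-\theta\|\le\tfrac12\|\hat\theta^k-\theta\|+2Z .
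\]
So $\|\hat\theta^k-\theta\|\le2^{1-k}\|X-\theta\|+4Z$. The first bound of the theorem follows once $4^k\ge\tr\Sigma/\upsilon^2$.

\emph{Lower bound.} Lemma \ref{lem:slow}, at sparsity $2s$ and with $\alpha=1/4$, gives a unit vector with at most $770s$ nonzero entries and energy $\lesssim\lambda\log(es)$. By Lemma \ref{lem:reduce}, $1/\lambda\lesssim\log(es)\,\mathcal O(770s)$.

Let $\tr_sA$ denote the sum of the $s$ largest diagonal entries of $A$. This is a sublinear function of $A$. Fix $t>0$ and suppose $h=\tr_sH_{2t}>8$. Put $\tau=h/(2s)$ and $\mathcal I=\{i:d_i>\tau\}$. Then $h\le D+s\tau$, so $D\ge h/2$. Lemmas \ref{lem:one} and \ref{lem:many} yield at least $h/64$ unit vectors with disjoint supports of size at most $4/\tau$ and energy at most $32\log(es)/t$. Lemma \ref{lem:reduce} with $k=\lfloor h/8\rfloor$ gives $\mathcal O(s)\gtrsim ht/\log(es)$. Thus, for every $t>0$,
\[
\tr_sH_{2t}\le8+C\,\mathcal O(s)\log(es)/t .
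\]
Also $\tr_sH_t\le s$. Integrating $G_\lambda=\int_0^\infty e^{-\lambda t}H_t\,dt$ as in the proof of Proposition \ref{prop:low}, we obtain
\[
\upsilon^2\lesssim1/\lambda+\log^2(es)\,\mathcal O(s)\lesssim\log^2(es)\,\mathcal O(770s).\tag*{$\square$}
\]

\end{document}
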